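# When does a linear process satisfy the large deviation principle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For moving averages whose noise has only some exponential moments, Ghosh and Samorodnitsky proved functional large deviation bounds with different upper and lower rate functions. We close this gap in all their regimes and give necessary and sufficient conditions for the large deviation principle. Under long memory we treat all coefficient sequences with regularly varying variance, and we reach the optimal Hölder exponent. Under short memory the principle can fail, or hold with a non-convex rate, and we determine exactly when.

## 1. Introduction and results

Let $Z,Z_j$ ($j\in\mathbb Z$) be i.i.d. in $\mathbb R^d$ with mean zero and covariance $\Sigma$. Put $\Lambda(\lambda)=\log Ee^{\lambda\cdot Z}$ and $D=\{\Lambda<\infty\}$. Throughout we assume only **Cramér's condition** $0\in D^\circ$. For real $\phi\in\ell^2(\mathbb Z)$ let
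$$X_k=\sum_i\phi_iZ_{k-i},\qquad S_m=X_1+\dots+X_m,\qquad Y_n(t)=\frac{S_{\lfloor nt\rfloor}}{nB_n}\quad(0\le t\le1),$$
with $B_n$ specified below. Let $\tilde Y_n$ be the polygonal version of $Y_n$.

"LDP" means a large deviation principle with matching bounds, at speed $n$ unless stated otherwise. All paths vanish at $0$. We write $C^\gamma$ for the Hölder space, and $BV_L$ for the paths of bounded variation with the topology of convergence both pointwise and in every $L^p$, $p<\infty$. For a partition $\pi=\{0=t_0<\dots<t_k=1\}$ put $\tau_i=t_i-t_{i-1}$ and $\Delta_if=f(t_i)-f(t_{i-1})$. Define
$$\ell(\tau,y)=\sup_{\lambda\in D}\{\lambda\cdot y-\tau\Lambda(\lambda)\},\qquad \rho(y)=\ell(0,y),\qquad \mathcal A(f)=\sup_\pi\sum_i\ell(\tau_i,\Delta_if).$$
On $[0,\infty)\times\mathbb R^d$, the function $\ell$ is nonnegative, lower semicontinuous (lsc) and sublinear. For $\tau>0$ it equals $\tau\Lambda^*(y/\tau)$.

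### 1.1 Previous results

Ghosh and Samorodnitsky [GS, Theorems 2.2 and 2.4] treat two classes of coefficients.

* **(S)** $\sum|\phi_i|<\infty$ and $\sum\phi_i=1$. Here $B_n=1$.
* **(R)** $\phi_n/\psi(n)\to p$ and $\phi_{-n}/\psi(n)\to q$, where $p,q\ge0$, $p+q=1$, $\psi$ is regularly varying of index $-\alpha$ with $\frac12<\alpha\le1$, and $\Psi_n=\sum_{i=1}^n\psi(i)\to\infty$. Here $B_n=\Psi_n$.

When $D=\mathbb R^d$ they prove the LDP in the uniform norm. Under Cramér's condition they obtain only upper and lower bounds in $BV_L$, with different rate functions. For $S_n/n$ this gap goes back to Jiang, Rao and Wang [JRW]. The LDPs in [BD, BB, DG] require all exponential moments.

For random walks under Cramér's condition the rate is $\mathcal A$; see [N, V] and the work of Borovkov and Mogulskii described in [V]. Najim [N] treats weighted means without outlying weights. Maïda, Najim and Péché [MNP] allow outliers, assuming that $Z/n$ satisfies an LDP. These two papers give sufficient conditions for finite weighted sums, and observe that outliers can destroy the LDP or lead to non-convex rates. The recent general theorem of [BoB] assumes roughly independent increments and an almost sure bound on oscillations. To my knowledge, the gap in [GS] has remained open, and no necessary and sufficient conditions were known.

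### 1.2 Long memory

Put $\sigma_n^2=\sum_j(\phi_{j+1}+\dots+\phi_{j+n})^2$, so that $\operatorname{Cov}S_n=\sigma_n^2\Sigma$. We replace (R) by the hypothesis of Davydov's invariance principle [Da]:

* **(V)** $\sigma_n$ is regularly varying of index $H\in(\frac12,1)$. Here $B_n=\sigma_n/\sqrt n$ and $\delta=H-\frac12$.

Let **(U)** denote the following pair of conditions.

* **(U1)** The limits $p=\lim B_n^{-1}\sum_{i=1}^n\phi_i$ and $q=\lim B_n^{-1}\sum_{i=1}^n\phi_{-i}$ exist in $\mathbb R$.
* **(U2)** $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{|j|\ge Rn}B_n^{-1}|\phi_{j+1}+\dots+\phi_{j+n}|=0$.

Write $\nabla_tf=f(\cdot+t)-f$ and $C_H(s,t)=\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$. Set $g(x)=px_+^\delta-qx_-^\delta$ and $v=1-\|\nabla_1g\|_{L^2(\mathbb R)}^2$. For $\lambda\in(\mathbb R^d)^k$ define
$$L_\pi(\lambda)=\int_{\mathbb R}\Lambda\Big(\sum_i\lambda_i\nabla_{t_i}g(x)\Big)dx,\qquad Q_\pi(\lambda)=\frac12\sum_{i,j}C_H(t_i,t_j)\,\lambda_i\cdot\Sigma\lambda_j,$$
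$$I(f)=\sup_{\pi,\lambda}\Big\{\sum_i\lambda_i\cdot f(t_i)-L_\pi(\lambda)-vQ_\pi(\lambda)\Big\}.\tag{1}$$

**Theorem 1.** *Assume (V).*

*(a) If (U) holds, then $v\in[0,1]$. The LDP with good rate $I$ holds for $Y_n$ in the uniform norm, and for $\tilde Y_n$ in $C^\gamma$ for every $\gamma<\delta$.*

*(b) Conversely, if $Z$ is not Gaussian and all finite-dimensional distributions of $Y_n$ satisfy an LDP, then (U) holds.*

*(c) If (U) holds with $(p,q)\ne(0,0)$ and $D\ne\mathbb R^d$, then $\tilde Y_n$ satisfies no LDP with a good rate in $C^\gamma$, $\delta\le\gamma\le1$.*

*(d) Let $b_n\to\infty$ and $b_n/n\to0$. Whether or not (U) holds, $\sqrt{n/b_n}\,\tilde Y_n$ satisfies the LDP in $C^\gamma$, $\gamma<\delta$, at speed $b_n$. The good rate is $\sup_{\pi,\lambda}\{\sum\lambda_i\cdot f(t_i)-Q_\pi(\lambda)\}$.*

So for non-Gaussian noise, (1) lists all possible rate functions. Part (d) extends [GS, Theorem 2.4(iii)] for $\alpha<1$ and is included for contrast with (b); see [MP] for related moderate deviations.

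**Corollary 2.** *Assume (R), with $B_n=\Psi_n$. If $\alpha<1$, the LDPs of Theorem 1(a) hold, with rate (1) computed from $v=0$ and the $p,q$ of (R). If $\alpha=1$, then $Y_n$ satisfies the LDP in $BV_L$ with good rate $\mathcal A$.*

For $\alpha<1$ this rate is the one identified in [GS, Lemma 3.8] as their lower rate function.

### 1.3 Short memory

Assume (S). Put $\Phi(j)=\sum_{i\le j}\phi_i$, with $\Phi(-\infty)=0$ and $\Phi(+\infty)=1$. Let $M_+=\sup\Phi\ge1$ and $M_-=\inf\Phi\le0$. If $M_+>1$, let $r_+$ be the finite number of $j$ with $\Phi(j)=M_+$; otherwise let $r_+=\infty$. Define $r_-$ likewise, with $r_-=\infty$ if $M_-=0$. Put $r=\min(r_+,r_-)$ and $T_s=Z_1+\dots+Z_s$.

Let $\mathcal J$ be the set of rate functions of subsequences of $(Z/n)$. For $J\in\mathcal J\cup\{\rho\}$ put $J_j=J$ for $j\in\mathbb Z$, and $J_{\pm\infty}=\rho$. Let $\kappa_J$ be the lsc envelope of
$$(a,b)\mapsto\inf\Big\{\sum_jJ_j(z_j):\ a=\sum_j\Phi(j)z_j,\ \ b=\sum_j(1-\Phi(j))z_j\Big\},\tag{2}$$
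where $(z_j)$ is finitely supported on $\mathbb Z\cup\{\pm\infty\}$. For a path $f$ of bounded variation with continuous part $f^c$, set
$$I_J(f)=\mathcal A(f^c)+\sum_{t\in[0,1]}\kappa_J\big(f(t)-f(t-),\,f(t+)-f(t)\big).\tag{3}$$
At $t=0$ and $t=1$ we minimise over the undefined argument. We shall see that
$$\kappa_\rho(a,b)=\rho(u)+\rho(a+b-u),\qquad u=\frac{(1-M_-)a-M_-b}{M_+-M_-}.\tag{4}$$

A real variable $W$ has **regular tails** if both $x^{-1}\log P(W>x)$ and $x^{-1}\log P(W<-x)$ converge in $[-\infty,0]$ as $x\to\infty$.

**Theorem 3.** *Assume (S), and consider $Y_n$ in $BV_L$.*

*(a) Along any subsequence on which $Z/n$ has rate $J$, $Y_n$ satisfies the LDP with good rate $I_J$. The full sequence satisfies an LDP if and only if $\kappa_J$ is the same for all $J\in\mathcal J$.*

*(b) An LDP with a convex rate holds if and only if either $r=\infty$, or $T_r/n$ satisfies the LDP with rate $\rho$. The rate is then $I_\rho$. If $r=\infty$, then $I_\rho=\mathcal A$.*

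*(c) If $d=1$, an LDP holds if and only if $r=\infty$ or $T_r$ has regular tails. The rate is then $I_\rho$.*

The last theorem settles the gap of [JRW] in dimension one. Let
$$A=\max(M_+,1-M_-),\quad\Theta=\{\theta:\ A\theta,\,(1-A)\theta\in\bar D\},\quad\Lambda^\#(x)=\sup_{\theta\in\Theta}\{\theta x-\Lambda(\theta)\}.$$
If $A>1$, let $s=\#\{j:\Phi(j)\in\{A,1-A\}\}$ and $W=AT_s-(A-1)T_s'$, where $T_s'$ is an independent copy of $T_s$.

**Theorem 4.** *Assume (S) and $d=1$. Then $S_n/n$ satisfies an LDP if and only if $A=1$ or $W$ has regular tails. The rate is then $\Lambda^\#$.*

Section 6 gives examples. We do not treat the "huge deviations" of [GS].

## 2. Tools

Each $Y_n$ lies in a finite-dimensional space of paths, so no measurability issues arise. We use two standard facts from [DZ].

**(F1)** Every subsequence of an exponentially tight sequence in Euclidean space has a further subsequence satisfying an LDP with a good rate (Lemma 4.1.23). Rates are unique (Lemma 4.1.4). Hence, whenever such further subsequences exist, the full sequence satisfies an LDP exactly when their rates all coincide.

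**(F2)** Suppose random paths are exponentially tight in a path space whose topology is finer than pointwise convergence. Suppose their values on each $\pi$ satisfy the LDP with good rate $I_\pi$. Then the paths satisfy the LDP with good rate $\sup_\pi I_\pi$ (Theorem 4.6.1, Lemma 4.1.5, Corollary 4.2.6).

Fix $c_0>0$ with $\Lambda(c_0\xi)\le|\xi|^2$ for $|\xi|\le1$. Then $\rho(z)\ge c_0|z|$. If $\sup|\xi_j|\le K$ and $\sum|\xi_j|^2\le bK^2$, Chebyshev's inequality gives
$$P\Big(\sum_j\xi_j\cdot Z_j\ge bx\Big)\le e^{b(1-c_0x/K)}.\tag{5}$$

The next lemma is a version of Najim's theorem [N] for infinitely many weights. The truncation in its proof follows the idea used in [GS]. For $w\in\mathbb R^k$ and $\lambda\in(\mathbb R^d)^k$ write $\lambda w=\sum_iw^i\lambda_i$.

**Lemma 5.** *Let $w_n:\mathbb R\to\mathbb R^k$ be constant on each $[j/n,(j+1)/n)$, and let $w_n\to w$ in $L^2$, with $w$ bounded. Let $\mathcal C$ be the closed convex hull of $0$ and the essential range of $w$. If $\sup_x\operatorname{dist}(w_n(x),\mathcal C)\to0$, then*
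$$V_n=\frac1n\sum_jw_n(j/n)\otimes Z_{-j}$$
*satisfies the LDP with good rate $L^*$, where $L(\lambda)=\int\Lambda(\lambda w(x))\,dx$.*

*Proof. Upper bound.* The scaled cumulant function of $V_n$ is $L_n(\lambda)=\int\Lambda(\lambda w_n)$. Suppose $L(\lambda)<\infty$ and $0<\theta<1$. Then $\lambda\mathcal C\subset\bar D$. So for large $n$ all values $\theta\lambda w_n(x)$ lie in a fixed compact convex subset of $D^\circ$ containing $\theta\lambda\mathcal C$. On this set $|\Lambda(a)-\Lambda(b)|\le C(|a|+|b|)|a-b|$. Hence
$$L_n(\theta\lambda)\to L(\theta\lambda)\le\theta L(\lambda).$$
Letting $\theta\uparrow1$ gives $(\limsup L_n)^*\ge L^*$. Since $L$ is finite near $0$, $V_n$ is exponentially tight and $L^*$ is good. The upper bound follows from [DZ, Theorem 4.5.3].

*Lower bound.* Fix $y$ with $L^*(y)<\infty$, and $\epsilon>0$. For large integers $R$ put $p_R=P(|Z|\le R)$ and
$$\Lambda^R(\xi)=\log E[e^{\xi\cdot Z};|Z|\le R],\qquad L^R(\lambda)=\int_{-R}^R\Lambda^R(\lambda w(x))\,dx.$$
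Split off from $V_n$ the terms with $-Rn\le j<Rn$. The rest is independent of them, centred, and has variance $O(1/n)$. Condition the selected terms on $|Z_{-j}|\le R$, an event of probability $p_R^{2Rn}$. As $\Lambda^R$ is Lipschitz, the conditional scaled cumulant function of their sum converges to $L^R-2R\log p_R$, which is finite and smooth. The Gärtner–Ellis and minimax theorems give
$$\liminf_n\frac1n\log P(|V_n-y|<3\epsilon)\ge-\min_{|y'-y|\le\epsilon}(L^R)^*(y')=-\sup_\lambda F_R(\lambda),$$
where $F_R(\lambda)=\lambda\cdot y-\epsilon|\lambda|-L^R(\lambda)$.

By Jensen's inequality, $\Lambda^R(\xi)\ge-\eta_R(1+|\xi|)$ with $R\eta_R\to0$. So if $\lambda_R\to\lambda$, two applications of Fatou's lemma give $\liminf L^R(\lambda_R)\ge L(\lambda)$, and therefore
$$\limsup_RF_R(\lambda_R)\le L^*(y)-\epsilon|\lambda|.$$
Thus for large $R$, $F_R<0$ on the sphere of radius $(L^*(y)+1)/\epsilon$. Since $F_R$ is concave and $F_R(0)\ge0$, its supremum is attained inside this sphere. The last display now yields $\limsup_R\sup F_R\le L^*(y)$. ∎

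**Lemma 6.** *Let $\bar w_j=B_n^{-1}(|\phi_{j+1}|+\dots+|\phi_{j+n}|)$. If $\sup\bar w_j\le K$ and $\sum\bar w_j^2\le nK^2$, then the total variation satisfies*
$$P(\operatorname{TV}(Y_n)\ge x)\le\exp\{n(d+1-c_0x/(K\sqrt d))\}.$$
*If $K$ does not depend on $n$, then $Y_n$ is exponentially tight in $BV_L$.*

*Proof.* As in [GS, Lemma 3.3], bound $\sum_{l=1}^n|X_l|$ by the maximum of $\sum s_l\cdot X_l$ over the $2^{dn}$ choices of $s_l\in\{\pm1\}^d$, and apply (5).

The set $\{\operatorname{TV}\le R\}$ is pointwise compact by Tychonoff's theorem. On it,
$$\|f-h\|_1\le\max_i|(f-h)(i/N)|+2R/N\quad\text{for all }N,$$
and $\|f-h\|_\infty\le2R$. So the pointwise and $L$ topologies agree on it. ∎

## 3. Long memory: sufficiency

Assume (V). In Sections 3 and 4, $\Phi$ is defined by $\Phi(0)=0$ and $\Phi(j)-\Phi(j-1)=\phi_j$. Then
$$S_m=\sum_j(\Phi(j+m)-\Phi(j))Z_{-j}.$$
Put $g_n(x)=\Phi(\lfloor nx\rfloor)/B_n$, and fix $\beta\in(0,\delta)$. Since $B_n$ is regularly varying of index $\delta$,
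$$B_m\le C(m/n)^\beta B_n\qquad(1\le m\le2n).\tag{6}$$

The variance alone forces the weights to be equicontinuous. The proof is the usual one for Besov embeddings.

**Lemma 7.** *We have $\sup_j|\Phi(j+m)-\Phi(j)|\le CB_m$. Moreover,*
$$|g_n(x)-g_n(y)|\le C(|x-y|+1/n)^\beta\ \ \text{for }|x-y|\le1,\qquad\sup_n\|\nabla_tg_n\|_2<\infty\ \ \text{for }t\in\mathbb R.\tag{7}$$

*Proof.* Let $\Phi_h(j)=h^{-1}\sum_{i=0}^{h-1}\Phi(j+i)$. By Cauchy–Schwarz, $|\Phi_h(j+m)-\Phi_h(j)|\le\sigma_m/\sqrt h$. Hence
$$|\Phi_{2h}(j)-\Phi_h(j)|=\tfrac12|\Phi_h(j+h)-\Phi_h(j)|\le B_h/2.$$
If $2^k\le m<2^{k+1}$, telescoping from $\Phi_1=\Phi$ and using (6) gives
$$|\Phi(j+m)-\Phi(j)|\le\sqrt2B_m+\sum_{i<k}B_{2^i}\le CB_m.$$
The first bound in (7) now follows from (6). The second follows from $\|\nabla_tg_n\|_2^2\le(\sigma^2_{\lfloor nt\rfloor}+\sigma^2_{\lfloor nt\rfloor+1})/\sigma_n^2$ for $t\ge0$. ∎

**Exponential tightness.** Let $1\le b\le n$ and $U=\sqrt{n/b}\,\tilde Y_n$. Write $b(U(t)-U(s))=\sum c_jZ_j$. For $s,t\in n^{-1}\mathbb Z$, Lemma 7 and (6) give
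$$\sup_j|c_j|\le C|t-s|^\beta,\qquad\sum_jc_j^2\le Cb|t-s|^{2\beta}.$$
Linear interpolation extends these bounds to all $s,t\in[0,1]$. By (5),
$$P(|U(t)-U(s)|\ge x|t-s|^\beta)\le2d\,e^{b(1-cx)}.$$
Apply this with $x=R(k+1)$ to each dyadic interval of length $2^{-k}$, $k\ge0$. If $cR\ge2$, the probabilities sum to at most $4d\,e^{b(1-cR)}$. Outside these events, dyadic chaining gives $\|U\|_{C^{\gamma'}}\le C_{\gamma'}R$ for every $\gamma'<\beta$.

Balls of $C^{\gamma'}$ are compact in $C^\gamma$ for $\gamma<\gamma'$. So for $b=b_n\to\infty$, $U$ is exponentially tight at speed $b_n$ in every $C^\gamma$, $\gamma<\delta$. Also $\|Y_n-\tilde Y_n\|_\infty\le n^{-\gamma}\|\tilde Y_n\|_{C^\gamma}$, so the step and polygonal processes are exponentially equivalent in the uniform norm. By (F2), parts (a) and (d) reduce to finite-dimensional statements.

Fix $\pi$. Then $(Y_n(t_i))_{i\le k}$ is the vector $V_n$ of Lemma 5, with weights $w_n^i=\nabla_{\lfloor nt_i\rfloor/n}\,g_n$. These are uniformly bounded. By polarisation and (V),
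$$\int w_n^iw_n^j\to C_H(t_i,t_j).\tag{8}$$

**Proof of Theorem 1(d).** The scaled cumulant function is $(n/b_n)\int\Lambda(\sqrt{b_n/n}\,\lambda w_n)$. By (8) it tends to $Q_\pi(\lambda)$ for every $\lambda$. Apply the Gärtner–Ellis theorem. ∎

**Proof of Theorem 1(a).** By (U1) and regular variation, $g_n\to g$ pointwise. By (7) the convergence is locally uniform. Using (U2) with $\lfloor nt_i\rfloor$ in place of $n$, we get $w_n\to w=(\nabla_{t_i}g)_i$ uniformly on $\mathbb R$.

Choose integers $R_n\to\infty$ with $R_n\|w_n-w\|_\infty^2\to0$. Split $w_n=w_n'+w_n''$, where $w_n'=w_n1_{[-R_n,R_n)}$, and split $V_n=V_n'+V_n''$ accordingly. The two summands are independent.

Since $w_n'\to w$ uniformly and in $L^2$, Lemma 5 gives the LDP for $V_n'$ with rate $L_\pi^*$.

Next, $w_n''\to0$ uniformly. By homogeneity of $g$ and polarisation, $\int w^iw^j=(1-v)C_H(t_i,t_j)$. So by (8) the Gram matrix of $w_n''$ tends to $(vC_H(t_i,t_j))$; in particular $v\ge0$. The scaled cumulant function of $V_n''$ therefore tends to $vQ_\pi$ everywhere, and $V_n''$ satisfies the LDP with rate $(vQ_\pi)^*$.

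The rate of $V_n$ is the infimal convolution of these two good rates. As $Q_\pi$ is finite and continuous, Fenchel duality identifies it as $(L_\pi+vQ_\pi)^*$. ∎

**Proof of Theorem 1(c).** Since $D$ is convex and not all of $\mathbb R^d$, some $z\ne0$ has $\rho(z)<\infty$. For $x\in(-1,0)$ let $f_x(t)=\nabla_tg(x)\,z$. If $L_\pi(\lambda)<\infty$, continuity of $g$ gives $\sum\lambda_i\nabla_{t_i}g(x)\in\bar D$. Hence $I(f_x)\le\rho(z)$.

For $x'\neq x$, the path $f_{x'}$ is smooth near the cusp $t=-x$ of $f_x$. Thus $\|f_x-f_{x'}\|_{C^\delta}\ge\max(|p|,|q|)|z|$, and $\{I\le\rho(z)\}$ is not a compact subset of $C^\gamma$ for $\gamma\ge\delta$. But a good rate in $C^\gamma$ would have the same level sets as $I$, by contraction and uniqueness. ∎

**Proof of Corollary 2.** Let $k_{n,t}(x)=\Psi_n^{-1}(\phi_{j+1}+\dots+\phi_{j+\lfloor nt\rfloor})$, where $j=\lfloor nx\rfloor$. By Karamata's theorem, $\Psi_n$ is regularly varying of index $\delta=1-\alpha$, and $n\psi(n)/\Psi_n\to1-\alpha$. So $k_{n,t}$ converges almost everywhere to $\nabla_tg$ if $\alpha<1$, and to $1_{(-t,0)}$ if $\alpha=1$.

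Fix $\alpha'\in(\frac12,\alpha)$. For large $n$, using Potter's bounds when $|x|>3$,
$$|k_{n,t}(x)|\le\Psi_n^{-1}\sum_{|i|\le4n}|\phi_i|\ \ (|x|\le3),\qquad|k_{n,t}(x)|\le C\frac{n\psi(n)}{\Psi_n}|x|^{-\alpha'}\ \ (|x|>3).\tag{9}$$
Hence the convergence also holds in $L^2$.

If $\alpha<1$, this gives $\sigma_n/(\sqrt n\Psi_n)\to\|\nabla_1g\|_2>0$. So (V) and (U) hold, with $v=0$. Apply Theorem 1(a) and rescale.

Let $\alpha=1$. The bounds (9) also hold for the coefficients $|\phi_i|$, and for the negative parts $\phi_i^-=o(\psi(|i|))$. Since $\Psi_n$ is slowly varying, they give
$$\sup_j\bar w_j\le1+o(1),\qquad\sum_j\bar w_j^2=O(n),\qquad\sup_j\Psi_n^{-1}\sum_{l=1}^n\phi^-_{j+l}\to0.$$
So the weight vectors of $(\Delta_iY_n)_i$ are uniformly within $o(1)$ of the simplex $\operatorname{conv}(0,e_1,\dots,e_k)$. They converge in $L^2$ to $\sum_ie_i1_{(-t_i,-t_{i-1})}$. Lemma 5 gives the rate $\sum\ell(\tau_i,y_i)$. Lemma 6 and (F2) finish the proof. ∎

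## 4. Long memory: necessity

We prove Theorem 1(b). The LDP will be shown to determine the local shapes of $g_n$ up to sign and translation. Comparing different scales then forces a single shape, located at the origin.

Define translations and dilations by
$$\mathsf T_hf=f(h+\cdot)-f(h),\qquad\mathsf R_uf=u^{-\delta}f(u\,\cdot)\quad(u>0).$$
Limits of functions in this section are locally uniform. By (7) and the Arzelà–Ascoli argument, every sequence $\mathsf T_{h_n}g_n$ has convergent subsequences. Let $\mathcal G$ be the set of all such limits as $n\to\infty$.

The members of $\mathcal G$ vanish at $0$, share a modulus of uniform continuity, and satisfy $\nabla_tf\in L^2$. Hence $\nabla_tf$ vanishes at infinity. Put $N(f)=\|\nabla_1f\|_\infty$. If $f\in\mathcal G$ and $N(f)=0$, then every $\nabla_tf$ is periodic and in $L^2$, so $f=0$.

The identity
$$g_{n'}(x)=(B_n/B_{n'})\,g_n(n'x/n)\tag{10}$$
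shows that if $\mathsf T_{h_n}g_n\to f$ and $n'/n\to u$, then $\mathsf T_{h_nn/n'}g_{n'}\to\mathsf R_uf$. So $\mathcal G$ is invariant under dilations, and so is the set $\Omega$ of limit points of $(g_n)$.

For a finite linear form $\mu(f)=\sum\lambda_if(t_i)$ with real $\lambda_i,t_i$, write
$$\mathcal E_{\mu,m}(f)=\int_{\mathbb R}|\mu(\mathsf T_xf)|^m\,dx.$$

**Step 1. There is an infinite set $\mathcal M$ of even integers $m\ge4$ such that $\mathcal E_{\mu,m}(g_n)$ converges for all $\mu$ and all $m\in\mathcal M$.**

Choose $e$ such that $\xi=e\cdot Z$ is not Gaussian, and let $k_m$ be its cumulants. Let $\mathcal M$ be the set of even $m\ge4$ with $k_m\ne0$. If $\mathcal M$ were finite, the characteristic function of the symmetrisation $\xi-\xi'$ would be the exponential of a polynomial. Then $\xi-\xi'$ would be Gaussian by Marcinkiewicz's theorem, and so would $\xi$ by Cramér's decomposition theorem. Hence $\mathcal M$ is infinite.

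First suppose all $t_i\in[0,1]$. The functions $u_n=\sum\lambda_i\nabla_{\lfloor nt_i\rfloor/n}\,g_n$ are bounded in $L^2\cap L^\infty$. So the functions
$$\frac1n\log E\exp\Big(n\theta\sum_i\lambda_i\,e\cdot Y_n(t_i)\Big)=\sum_{m\ge2}\frac{k_m\theta^m}{m!}\int u_n^m$$
are analytic and uniformly bounded on a fixed complex disc about $0$. The assumed LDP has a good rate, by exponential tightness. By Varadhan's lemma [DZ, Theorem 4.3.1], these functions converge for small real $\theta$. By Vitali's theorem their Taylor coefficients converge. Thus $\int u_n^m$ converges for $m\in\mathcal M$.

By (7), $u_n(x)-\mu(\mathsf T_xg_n)$ tends to $0$ uniformly and is bounded in $L^2$. It therefore tends to $0$ in $L^m$, which proves the claim for these $\mu$.

For general $\mu$, adjoin the point $0$ to make $\sum\lambda_i=0$. A common shift of the $t_i$ then leaves $\mathcal E_{\mu,m}$ unchanged, so we may assume $t_i\in[0,a]$ for an integer $a$. Now use (10) with $n'=an$.

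**Step 2. Profile decomposition.**

This is the concentration-compactness method of Lions [L], used in large deviations in [MV]. A *decomposition* along a subsequence is a countable, possibly finite or empty, family of real sequences $(h_n^l)_n$ with the following properties.

* $|h_n^l-h_n^{l'}|\to\infty$ for $l\ne l'$.
* $\mathsf T_{h_n^l}g_n\to f_l\ne0$. The $f_l$ are called the *profiles*.
* If $|h_n-h_n^l|\to\infty$ for all $l$ along a further subsequence, then $\mathsf T_{h_n}g_n\to0$ along it.

The first two properties, (7) and Fatou's lemma give $\sum_l\|\nabla_tf_l\|_2^2<\infty$. By equicontinuity,
$$\nabla_tf_l(h)\to0\quad\text{as }l+|h|\to\infty,\text{ for each }t.\tag{11}$$

Every subsequence has a further subsequence with a decomposition. Indeed, given $l-1$ profiles, consider all limits $f$ along further subsequences whose centres diverge from the previous centres. Let $\eta_l$ be the supremum of $N(f)$ over these limits. If $\eta_l=0$, stop. Otherwise choose $f_l$ with $N(f_l)>\eta_l/2$ and pass to its subsequence. If this never stops, then $\eta_l\to0$ by (11), and the diagonal subsequence has the third property.

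Along a decomposition, every nonzero limit of $\mathsf T_{h_n}g_n$ is a translate of a profile, because some $h_n-h_n^l$ must have a bounded subsequence. Moreover, for $m>2$,
$$\mathcal E_{\mu,m}(g_n)\to\sum_l\mathcal E_{\mu,m}(f_l)<\infty.\tag{12}$$
The lower bound in (12) is Fatou's lemma. For the upper bound fix $\epsilon>0$. There is an integer $K$ such that, for large $n$, $|\mu(\mathsf T_xg_n)|\le\epsilon$ whenever $|x-h_n^l|>K$ for all $l\le K$. Otherwise, choosing a violating pair $(n,x)$ for each $K$ would contradict the third property. By (7), these $x$ contribute at most $C\epsilon^{m-2}$ to the integral. The contribution of the remaining intervals has limit at most $\sum_l\mathcal E_{\mu,m}(f_l)$.

**Step 3. The profiles do not depend on the subsequence.**

Call $f$ and $\pm\mathsf T_hf$ *equivalent*. We claim that any two decompositions have the same profiles up to equivalence, counted with multiplicity. The multiplicities are finite by (11).

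Let $(f_l)$ and $(f_l')$ be the two families. By Step 1 and (12), $\sum\mathcal E_{\mu,m}(f_l)=\sum\mathcal E_{\mu,m}(f_l')$ for $m\in\mathcal M$. Cancel equivalent pairs, so that the remaining families have no class in common. Take $m$-th roots and let $m\to\infty$ in $\mathcal M$. This gives
$$\sup_{f\in\mathcal P}\mu(f)=\sup_{f\in\mathcal P'}\mu(f)\quad\text{for all }\mu.$$
Here $\mathcal P=\{0\}\cup\{\pm\mathsf T_hf_l\}$ is formed from all $h\in\mathbb R$ and the remaining $f_l$, and $\mathcal P'$ is formed likewise.

By (11), both sets are compact in the locally convex space $\mathbb R^{\mathbb R}$, whose continuous linear forms are exactly the $\mu$. By Hahn–Banach they have the same closed convex hull, which is compact by Tychonoff's theorem. If this hull is not $\{0\}$, it has a nonzero extreme point by the Krein–Milman theorem. By Milman's converse [Ru, Theorems 3.23 and 3.25], that point lies in both $\mathcal P$ and $\mathcal P'$. This contradicts the cancellation. So both remaining families are empty, as claimed.

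Consequently every nonzero $f\in\mathcal G$ is equivalent to a member of one fixed countable family. Since $N$ is constant on equivalence classes, **$N(\mathcal G)$ is countable.**

**Step 4. Proof of (U2).**

Take $\epsilon>0$ outside $N(\mathcal G)$. It can be chosen arbitrarily small. Consider the finite sets
$$E_n=\{j\in\mathbb Z:\ |\Phi(j+n)-\Phi(j)|>\epsilon B_n\},$$
and write $n'=\lfloor n/2\rfloor$. We claim that for some $R$ and all $n\ge R$, every point of $E_n$ is within distance $Rn$ of a point of $E_{n'}$.

If not, there are $j_n\in E_n$ along a subsequence with $\operatorname{dist}(j_n,E_{n'})/n\to\infty$. We may assume $\mathsf T_{j_n/n}g_n\to f$. Then $N(f)\ge|f(1)|\ge\epsilon$. Also $\mathsf T_{j_n/n'}g_{n'}\to\mathsf R_{1/2}f$, and the distance condition gives $N(\mathsf R_{1/2}f)\le\epsilon$. The map
$$u\mapsto N(\mathsf R_uf)=u^{-\delta}\|\nabla_uf\|_\infty$$
is continuous and takes values in $N(\mathcal G)$. By the intermediate value theorem $\epsilon\in N(\mathcal G)$, a contradiction.

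Iterating the claim gives $|j|\le2Rn+O(1)$ for all $j\in E_n$. This proves (U2).

**Step 5. Proof of (U1).**

By (U2), every limit of $\mathsf T_{h_n}g_n$ with $|h_n|\to\infty$ has $N=0$ and hence vanishes. So a subsequence with $g_n\to f$ has a decomposition with the single profile $f$, or with none if $f=0$. By Step 3, either $\Omega=\{0\}$, which gives (U1) with $p=q=0$, or $\Omega$ consists of mutually equivalent nonzero functions.

In the second case $N$ has a constant value $N_0>0$ on $\Omega$. By (U2) there is $R$ such that $|\nabla_1f|\le N_0/2$ outside $[-R,R]$ for all $f\in\Omega$. Hence, if $f$ and one of $\pm\mathsf T_hf$ both lie in $\Omega$, then $|h|\le2R$.

But $\Omega$ is dilation invariant and $\mathsf R_u\mathsf T_h=\mathsf T_{h/u}\mathsf R_u$. So $|h|/u\le2R$ for all $u>0$, which forces $h=0$. Therefore $\Omega\subset\{f,-f\}$ for some $f$.

By (7) and (10), $g_{n+1}(x)-g_n(x)\to0$ for each $x$. A bounded real sequence with vanishing increments and at most two limit points converges. Taking $x=\pm1$ gives (U1). ∎

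## 5. Short memory

We return to the notation of Section 1.3. Each $J\in\mathcal J$ is good and satisfies $J(0)=0$. Chebyshev's inequality with $\lambda\in D$ gives $J\ge\rho$.

### 5.1 The jump cost

Let $\theta_j=(\Phi(j)-M_-)/(M_+-M_-)\in[0,1]$. In any representation in (2), the vector $u$ of (4) satisfies
$$u=\sum_j\theta_jz_j,\qquad a+b-u=\sum_j(1-\theta_j)z_j.$$
By sublinearity, $\rho(u)+\rho(a+b-u)\le\sum\rho(z_j)$. Equality holds when $u$ is placed at a maximiser of $\Phi$ in $\mathbb Z\cup\{\pm\infty\}$ and $a+b-u$ at a minimiser. This proves (4). Consequently, for $\kappa=\kappa_J$ and some $c>0$,
$$\kappa(a,b)\ge\kappa_\rho(a,b)\ge\max\{\rho(a+b),\,c(|a|+|b|)\}.\tag{13}$$
In particular $\kappa$ has compact level sets. Adding $a'$ to $z_{+\infty}$ and $b'$ to $z_{-\infty}$ shows that
$$\kappa(a+a',b+b')\le\kappa(a,b)+\rho(a')+\rho(b').\tag{14}$$

### 5.2 Proof of Theorem 3(a)

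Work along a subsequence on which $Z/n$ has rate $J$.

**Finite-dimensional LDP.** We show that $(\Delta_iY_n)_{i\le k}$ satisfies the LDP with rate
$$I_\pi(x)=\min\Big\{\sum_{i=1}^k\ell(\tau_i,y_i)+\sum_{i=0}^k\kappa(a_i,b_i):\ x_i=b_{i-1}+y_i+a_i\Big\}.\tag{15}$$
This function is good, being the image of a good rate under a linear map. As in [MNP], we separate the bulk from the outlying weights.

Let $\Phi^N=\Phi$ on $[-N,N]$, with $\Phi^N=0$ to the left and $\Phi^N=1$ to the right. Its increments $\phi^N$ converge to $\phi$ in $\ell^1$. Let $Y_n^N$ be the corresponding process. Lemma 6, applied to $\phi-\phi^N$ with $K=\|\phi-\phi^N\|_1$, shows that the $Y_n^N$ are exponentially good approximations of $Y_n$. Applied to $\phi$, it gives exponential tightness in $BV_L$.

With $n_i=\lfloor nt_i\rfloor$ and $n$ large,
$$n\Delta_iY_n^N=\sum_{|j|\le N}(1-\Phi(j))Z_{n_{i-1}-j}+\sum_{n_{i-1}+N<j<n_i-N}Z_j+\sum_{|j|\le N}\Phi(j)Z_{n_i-j}.$$
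Cramér's theorem, independence and contraction give an LDP for these increments. Its rate $I_\pi^N$ is (15) with $\kappa$ replaced by the infimum (2) over families supported in $[-N,N]$.

The rates $I_\pi^N$ decrease in $N$. By [DZ, Theorem 4.2.16(a)] and exponential tightness, $(\Delta_iY_n)_i$ satisfies the LDP with the lsc envelope of $\inf_NI_\pi^N$ as its rate.

Allowing $z_{\pm\infty}$ does not lower this infimum, since $\ell(\tau,y+z)\le\ell(\tau,y)+\rho(z)$. So $\inf_NI_\pi^N$ is (15) with the function (2) in place of its envelope $\kappa$. The lsc function $I_\pi$ lies below it. Approximating each pair $(a_i,b_i)$ in a minimiser of (15) shows that $I_\pi$ is its envelope.

By (F2), $Y_n$ satisfies the LDP in $BV_L$ with good rate $F(f)=\sup_\pi I_\pi((\Delta_if)_i)$. It remains to show $F=I_J$. Write $\kappa_t$ for the term indexed by $t$ in (3).

**Proof that $F\le I_J$.** In (15), take $(a_i,b_i)$ to be the pair defining $\kappa_{t_i}$, and take
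$$y_i=f(t_i-)-f(t_{i-1}+)=\Delta_if^c+\sum_{t_{i-1}<t<t_i}\big(f(t+)-f(t-)\big).\tag{16}$$
Sublinearity, lower semicontinuity and (13) give $\ell(\tau_i,y_i)\le\ell(\tau_i,\Delta_if^c)+\sum_{t_{i-1}<t<t_i}\kappa_t$. Summing over $i$ proves the inequality.

**Proof that $F\ge I_J$.** Assume $F(f)<\infty$ and fix $\pi$. For a large integer $K$, add $K$ points in each of the intervals $(t_i-1/K,t_i)$, $i\ge1$, and $(t_i,t_i+1/K)$, $i<k$. Take a minimiser of (15) for the refined partition.

Each group of added points contains a point whose $\kappa$-cost is at most $F(f)/K$. Call these points $t_i^-$ and $t_i^+$. By (13), their pairs $(a,b)$ are $O(1/K)$.

Delete the other added points one at a time. Deleting a point with pair $(a,b)$ merges the adjacent data $(\tau,y)$ and $(\tau',y')$ into $(\tau+\tau',y+a+b+y')$. This preserves the constraints, and by (13) it does not increase the cost. Hence
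$$\begin{aligned}F(f)\ge{}&\sum_{i\ge1}\ell\big(t_i^--t_{i-1}^+,\ f(t_i^-)-f(t_{i-1}^+)+O(1/K)\big)+\sum_{i\ge0}\kappa(a_i,b_i)\\&+\sum_{i\ge1}\ell\big(t_i-t_i^-,\ f(t_i)-f(t_i^-)-a_i+O(1/K)\big)\\&+\sum_{i<k}\ell\big(t_i^+-t_i,\ f(t_i^+)-f(t_i)-b_i+O(1/K)\big).\end{aligned}$$
The pairs $(a_i,b_i)$ are bounded by (13). Let $K\to\infty$ along a sequence on which they converge. Lower semicontinuity, $\ell(0,\cdot)=\rho$ and (14) give
$$F(f)\ge\sum_i\ell\big(\tau_i,f(t_i-)-f(t_{i-1}+)\big)+\sum_{t\in\pi}\kappa_t.$$
Apply this to $\pi$ enlarged by the first $N$ discontinuities of $f$, in any fixed enumeration. Merge the $\ell$-terms within each interval of $\pi$ by subadditivity, and let $N\to\infty$. By (16) and lower semicontinuity,
$$F(f)\ge\sum_i\ell(\tau_i,\Delta_if^c)+\sum_{t\in[0,1]}\kappa_t.$$
Taking the supremum over $\pi$ gives $F\ge I_J$.

Finally, $I_J(a1_{[1/2,1]}+b1_{(1/2,1]})=\kappa_J(a,b)$. So $I_J$ and $\kappa_J$ determine each other, and (F1) gives the second assertion. ∎

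### 5.3 Proof of Theorem 3(b) and (c)

**Lemma 8.** *Let $W$ be real and satisfy Cramér's condition. Let $\rho_W$ be the support function of $\{\theta:Ee^{\theta W}<\infty\}$. For each $u$, some subsequential rate $J_W$ of $W/n$ has $J_W(u)=\rho_W(u)$. Moreover, $W/n$ satisfies the LDP with rate $\rho_W$ if and only if $W$ has regular tails.*

*Proof.* Always $J_W\ge\rho_W$. By symmetry take $u>0$, and put
$$\theta=\rho_W(1)=-\limsup_{x\to\infty}x^{-1}\log P(W>x).$$
If $\theta=\infty$, the right tail is regular and $J_W=\rho_W$ on $(0,\infty)$. So let $\theta<\infty$.

Suppose $n^{-1}\log P(W>nu)\to-\theta u$ along a subsequence with rate $J_W$. Then $\min_{[u,\infty)}J_W\le\theta u$, which forces $J_W(u)=\theta u$. Such a subsequence always exists: take $n=\lfloor x/u\rfloor$ for $x$ realising the limsup, and use (F1). If the tail is regular, every subsequence has this property.

Conversely, the LDP with rate $\rho_W$ gives $n^{-1}\log P(W>n)\to-\theta$. Monotonicity extends this to real arguments. ∎

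For finite $r$, let $J^{\square r}$ be the $r$-fold infimal convolution of $J$. It is the corresponding subsequential rate of $T_r/n$. It decreases in $r$ and is at least $\rho$.

**Sufficiency in (b).** Suppose $r=\infty$, or $J^{\square r}=\rho$ for all $J\in\mathcal J$. In (2), distribute $u$ optimally over the $r_+$ maximisers of $\Phi$, or place it at $+\infty$ if $r_+=\infty$. This costs $\rho(u)$. Treat $a+b-u$ in the same way at the minimisers. Thus $\kappa_J=\kappa_\rho$ for all $J$, and the LDP holds with the convex rate $I_\rho$.

If $r=\infty$, then $\kappa_\rho(a,b)=\rho(a)+\rho(b)$. So (15) reduces to $\sum\ell(\tau_i,x_i)$, and $I_\rho=\mathcal A$.

**Necessity in (b).** Suppose an LDP holds and $r<\infty$. Say $r=r_+$; the other case is symmetric. Let $\kappa$ be the common value of the $\kappa_J$, and put $G(z)=\kappa(M_+z,(1-M_+)z)$. Placing $z$ at a maximiser of $\Phi$ shows that $G\le J$ for all $J\in\mathcal J$. We claim that
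$$G\le\rho\quad\Longrightarrow\quad J^{\square r}=\rho\ \text{ for all }J\in\mathcal J.\tag{17}$$

Let $\rho(z)<\infty$. By the definition of $\kappa_J$, there are families $(z_j)$ with $\sum\theta_jz_j\to z$ and $\sum J_j(z_j)\to G(z)\le\rho(z)$. Since $M_+>1$ and $\Phi$ has limits $0$ and $1$, we have $\theta_j\le\theta^*<1$ off the $r$ maximisers. Therefore
$$\rho\Big(\sum_j\theta_jz_j\Big)\le\sum_jJ_j(z_j)-(1-\theta^*)\sum_{\theta_j<1}J_j(z_j).$$
By lower semicontinuity of $\rho$, the last sum tends to $0$, and hence so does $\sum_{\theta_j<1}|z_j|$. The sum of the $r$ remaining $z_j$ thus tends to $z$. So $J^{\square r}(z)\le\rho(z)$, proving (17).

Now suppose the rate is convex. Then $G$ is convex and lsc. Let $\lambda\cdot z-c$ be an affine minorant of $G$; here $c\ge0$ since $G(0)=0$. It minorises every $J\in\mathcal J$, so by (F1),
$$\limsup_n n^{-1}\log P(\lambda\cdot Z\ge nx)\le c-x\qquad(x>0).$$
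Hence $\limsup_{y\to\infty}y^{-1}\log P(\lambda\cdot Z\ge y)\le c/x-1$. Letting $x\to\infty$ shows that $\lambda\in\bar D$, and so $\lambda\cdot z-c\le\rho(z)$. Therefore $G\le\rho$. Now (17) and (F1) finish part (b).

**Part (c).** If $d=1$, $r<\infty$ and an LDP holds, then Lemma 8 gives $G\le\inf_{J\in\mathcal J}J=\rho$. By (17), $T_r/n$ satisfies the LDP with rate $\rho=\rho_{T_r}$. So $T_r$ has regular tails, by Lemma 8. The converse and the form of the rate follow from Lemma 8 and part (b). ∎

### 5.4 Proof of Theorem 4

Let $(c_\iota)$ list the numbers $\Phi(j)$ and $1-\Phi(j)$, $j\in\mathbb Z$. They lie in $[1-A,A]$ and accumulate only at $0$ and $1$. Take $\pi=\{0,1\}$ in Section 5.2. It shows that the subsequential rate $I_J^1$ of $S_n/n$ is the lsc envelope of
$$x\mapsto\inf\Big\{\Lambda^*(y)+\sum_\iota J(z_\iota):\ x=y+\sum_\iota c_\iota z_\iota\Big\}.$$
For $\theta\in\Theta\cap D$, the cost in braces exceeds $\theta x-\Lambda(\theta)$ by
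$$\big[\Lambda^*(y)-\theta y+\Lambda(\theta)\big]+\sum_\iota\big[J(z_\iota)-\theta c_\iota z_\iota\big].\tag{18}$$
Every bracket is nonnegative. So $\Lambda^\#\le I_J^1\le\Lambda^*$.

If $A=1$ or $D=\mathbb R$, these bounds coincide. In the latter case both tail limits of $W$ equal $-\infty$, so the theorem holds.

Otherwise $\Theta=[\theta_-,\theta_+]$ is a compact subset of $D^\circ$ with $\theta_-<0<\theta_+$, and its support function is $\rho_W$. On $[\Lambda'(\theta_-),\Lambda'(\theta_+)]$ we have $\Lambda^\#=\Lambda^*=I_J^1$. Let $x=\Lambda'(\theta_+)+u$ with $u>0$, so that $\Lambda^\#(x)=\theta_+x-\Lambda(\theta_+)$. We claim that
$$I_J^1(x)=\Lambda^\#(x)\iff J_W(u)=\theta_+u,\tag{19}$$
where $J_W$ is the rate of $W/n$ along the same subsequence.

Each of the extreme weights $A$ and $1-A$ occurs exactly $s$ times. So $J_W(u)$ is the least cost of producing $u$ from those weights. Taking $y=\Lambda'(\theta_+)$ proves "$\Leftarrow$".

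For "$\Rightarrow$", take representations of points tending to $x$ for which (18), with $\theta=\theta_+$, tends to $0$. Since $\theta_+\in D^\circ$, the first bracket is a good rate function whose only zero is $\Lambda'(\theta_+)$. So $y\to\Lambda'(\theta_+)$. For the non-extreme weights, $\theta_+c_\iota$ stays in a compact subset of $D^\circ$. Their brackets are therefore at least $\eta|z_\iota|$ for a fixed $\eta>0$, and their total contribution tends to $0$. Thus the extreme weights produce $u+o(1)$ at cost $\theta_+u+o(1)$. This proves (19). The case $x<\Lambda'(\theta_-)$ is symmetric.

If $W$ has regular tails, Lemma 8 and (19) give $I_J^1=\Lambda^\#$ for all $J$, so the LDP holds.

Conversely, suppose an LDP holds. The first assertion of Lemma 8 and (19) identify its rate as $\Lambda^\#$. Then (19) gives $J_W=\rho_W$ for every subsequential rate, so $W$ has regular tails. ∎

## 6. Examples

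**Equal covariances, three different behaviours.** Let $Z$ be non-Gaussian and $0<\delta<\frac12$. For an odd real function $\vartheta$ put
$$\phi_j=\frac1{2\pi}\int_{-\pi}^\pi|\omega|^{-\delta}e^{i\vartheta(\omega)+ij\omega}\,d\omega.$$
By Parseval's identity, the covariances of $X$ do not depend on $\vartheta$, and (V) holds with $B_n\sim cn^\delta$. By dominated convergence, uniformly in $j$,
$$\frac{\phi_{j+1}+\dots+\phi_{j+n}}{n^\delta}=\frac1\pi\operatorname{Re}\int_0^\infty\frac{e^{iu}-1}{iu^{1+\delta}}\,e^{i\vartheta(u/n)+iuj/n}\,du+o(1).$$

* For $\vartheta=0$, (U1) holds with $p=q>0$, and (U2) follows from the Riemann–Lebesgue lemma. The LDP holds with $L_\pi\not\equiv0$.
* For $\vartheta(\omega)=1/\omega$, the phase has second derivative $2n/u^3$. Van der Corput's lemma on compact subintervals shows that the integral tends to $0$ uniformly in $j$. So $p=q=0$ and $v=1$. The rate at speed $n$ is that of fractional Brownian motion, although the noise is not Gaussian.
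* For $\vartheta(\omega)=\operatorname{sgn}(\omega)\log|\omega|$ and $j=0$, the integral is $c'n^{-i}$, where $|c'|=e^{-\pi/2}|\Gamma(i-\delta)|\ne0$. So (U1) fails. There is no LDP, even for bounded noise.

**The LDP can depend on the lag.** Let $Z$ have density proportional to $e^{-|x|}$ on $\bigcup_{k\ge0}\{4^k\le|x|\le2\cdot4^k\}$. Then $x^{-1}\log P(Z>x)$ tends to $-1$ along $x=4^k$ and to $-2$ along $x=2\cdot4^k$. However, every large $x$ has $x$ or $x/2$ in the support. So $P(T_2>x-2)\ge ce^{-x}$, and $T_2$ has regular tails.

By Theorem 3(c), the functional LDP fails for $X_k=2Z_k-Z_{k-1}$, where $r=1$. It holds for $X_k=2Z_k-Z_{k-2}$, where $r=2$.

**Coefficients that work for every noise.** Under (S), the LDP holds for every noise law if and only if $0\le\Phi(j)\le1$ for all $j$. Sufficiency is the case $r=\infty$. For necessity use a lacunary law, as in [N, §2.3]: let $P(Z=\pm k!)$ be proportional to $e^{-k!}$. For each finite $r$, $x^{-1}\log P(T_r>x)$ has limsup $-1$ but tends to $-\infty$ along $x=r\,k!$. The same condition on $\Phi$ appears in the weak convergence theory of heavy-tailed moving averages [BK].

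**A non-convex rate.** In $\mathbb R^2$, let $Z$ be a standard Laplace variable placed on a coordinate axis chosen uniformly and independently. Then $\rho(z)=|z_1|+|z_2|$. The sequence $Z/n$ satisfies the LDP with rate equal to $\rho$ on the axes and $\infty$ elsewhere. For $X_k=2Z_k-Z_{k-1}$, Theorem 3(a) gives an LDP, and Theorem 3(b) shows that its rate is not convex.
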